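\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathcal E}
\newcommand{\cE}{\check{\mathcal E}}
\newcommand{\F}{\mathcal F}
\newcommand{\Fb}{\mathbb F}
\newcommand{\A}{\mathcal A}
\newcommand{\N}{\mathcal N}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\cq}{\check q}
\newcommand{\cs}{\check s}
\newcommand{\cb}{\check\beta}
\newcommand{\cz}{\check z}
\newcommand{\cx}{\check x}
\newcommand{\bz}{\mathbf z}
\newcommand{\bw}{\mathbf w}
\newcommand{\bx}{\mathbf x}
\newcommand{\br}{\mathbf r}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bk}{\mathbf k}
\newcommand{\no}[1]{{:}\,#1\,{:}}
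\newcommand{\ct}[2]{\langle #1,#2\rangle}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title[Extensions of quantum toroidal $\gl_1$]
{Extensions of quantum toroidal $\gl_1$\\ without the elliptic $R$ matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Feigin, Jimbo and Mukhin extended two commuting quantum toroidal $\gl_1$ algebras to an algebra $\A_{M,N}$. For odd $M$ they showed that screened intertwiners define an action of $\A_{M,2M-2}$ on a sum of tensor products of four Fock modules. We give a short direct proof. Expanded in the ratio of the spectral parameters, the generating currents become sums of vertex operators with rational contractions, and all quadratic relations follow from one statement about poles. The exchange relations of screened intertwiners are not used.
\end{abstract}

\keywords{quantum toroidal algebra, screening currents, vertex operators}
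\maketitle

\section{Introduction}

Two chiral algebras whose vertex operators have opposite monodromy can be glued: suitable bilinear combinations of these operators are local, and they generate an extension of the tensor product. For two Virasoro algebras this is done in \cite{La}; see \cite{BFL}, \cite{CG}, \cite{LL} for later developments. Feigin, Jimbo and Mukhin \cite{FJM} carried the construction over to a pair of quantum toroidal $\gl_1$ algebras $\E_1,\cE_1$. Adjoining currents $X^\pm_i(z)$, they obtained algebras $\A_{M,N}$ and conjectured that these have a coproduct.

The basic representation $\Fb_{2;2}$ of $\A_{M,M-1}$ is given by single vertex operators $V^\pm$. The main existence result, \cite[Theorem 4.8]{FJM}, constructs its tensor square $\Fb_{2,2;2,2}$ for odd $M$, with currents given by contour integrals. The proof in \cite[Appendix B]{FJM}, the only one we know of, starts from the exchange relations of Lukyanov and Pugai \cite{LP}. These are governed by the elliptic dynamical $R$ matrix, and the two $R$ matrices turn out to be mutually inverse. The poles of products of currents are then located by pinching single and double integrals. The residues are assembled from separate computations of residues and of special values.

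In this article we let the monodromy cancel for the screening current itself, before any summation. Then the $R$ matrix never appears.
\medskip

The argument has three steps. Put $U^+=V^+\otimes1$, $U^-=1\otimes V^-$ and $\Sigma=V^-\otimes V^+$. The current $\Sigma$ is the product of the screening currents of $\E_1$ and $\cE_1$. Its contraction with $U^+$ or $U^-$, in either order, is one and the same rational function.

First, up to a diagonal conjugation, $X^\pm=U^\pm+\partial U^\pm$, where $\partial U^\pm$ is the sum of residues of $U^\pm\Sigma$ along an entire $q_1$-orbit (Proposition \ref{prop:expand}). This is a Laurent series in the ratio $y$ of the spectral parameters, with finitely many vertex operators in each order. It suffices to check the relations order by order.

Second, a sum over an entire orbit kills total differences. This gives the relations with $\E_1$ and $\cE_1$ (Lemma \ref{lem:R1}).

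Third, the products $X^+X^+$, $X^-X^-$ and $X^+X^-$ have the same screening kernels, so they can be treated together (Proposition \ref{prop:W}). The terms with no screening current, and those with two, contribute no poles. The terms with one combine into a single sum of residues, whose poles can be read off.
\medskip

The formulas of Sections \ref{sec:fused} and \ref{sec:F22} are due to \cite{FJM}, \cite{FJM2}; we include their proofs. The series $\partial U^\pm$ also occur in \cite[Section 4.3]{FJM}, where they are proposed as a formal expression for the coproduct but play no part in the proof. Screened vertex operators have been handled as power series in \cite{Sh}, \cite{FOS}. The sums in Lemma \ref{lem:NS} are, up to conjugation, the two-variable difference operators of Noumi and Sano \cite{NS}, and similar comparisons of residues appear in \cite{HLNR}. We take as known only the Fock representation, its unscreened intertwiners and the definition of fused currents.

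Two points in the statement of \cite[Theorem 4.8]{FJM} need care. The sign of the normalization constant depends on the orientation of the contours. For $M<0$, admissibility has to be understood with a finer weight. Both are explained in Remark \ref{rem:statement}. Even $M$, longer tensor products and the general coproduct conjecture are not treated here.
\medskip

Section \ref{sec:gl1} collects what we need about $\E_1$, and Section \ref{sec:A} recalls the relations of $\A_{M,N}$. In Section \ref{sec:rep} we state the theorem and expand the currents. Section \ref{sec:proof} contains the proof.
\bigskip

\noindent{\it Notation.}\quad
Let $q_1q_2q_3=1$, where $|q_1|<1$ and $q_1,q_2$ are multiplicatively independent. Powers are defined by logarithms with $\sum_i\log q_i=0$, and $(q_1^az)^b=q_1^{ab}z^b$. We write
\[
q=q_1,\qquad q_3=q^{-\beta},\qquad s_i=q_i^{1/2},\qquad s=s_2,\qquad t=q_2^{-1}=q^{1-\beta}.
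\]
Let $(x)_\infty=\prod_{j\ge0}(1-q^jx)$ and $(x)_n=(x)_\infty/(q^nx)_\infty$ for $n\in\Z$. Then
\begin{equation}\label{rev}
(x)_n=(-x)^nq^{n(n-1)/2}(q^{1-n}/x)_n=(-x)^nq^{n(n-1)/2}/(q/x)_{-n}.
\end{equation}
The function $[u]=q^{u(u-1)/2}(q^u)_\infty(q^{1-u})_\infty(q)_\infty$ satisfies $[u+1]=[-u]=-[u]$. A product $\prod_{r=a}^b$ with $b<a$ equals $1$, and $\delta(x)=\sum_{n\in\Z}x^n$. The symbol $\Res_{x=a}F$ means the residue of $F\,dx/x$.

The contraction of vertex operators is defined by $YZ=\ct YZ\no{YZ}$, where normal ordering puts creation operators and $e^Q$ on the left. Statements on rationality, poles or convergence of operators refer to matrix elements in the monomial basis.

\section{Quantum toroidal $\gl_1$ algebra}\label{sec:gl1}

\subsection{Fock representations}
The algebra $\E_1=\E_1(q_1,q_2,q_3)$ is generated by a central element $C$ and currents $e(u)$, $f(u)$, $\psi^\pm(u)=\exp(\sum_{r>0}\kappa_rh_{\pm r}u^{\mp r})$, where $\kappa_r=\prod_i(1-q_i^r)$. As in \cite{FJM}, we include one more invertible central element $K$. Of the defining relations \cite[Section 2.1]{FJM} we need only $[h_r,h_{r'}]=\delta_{r+r',0}(C^r-C^{-r})/(r\kappa_r)$.

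The Fock module $\F_2(q^\lambda)$ is the space $\C[h_{-1},h_{-2},\dots]$ with $C=s$. Let $P$ act on it by $\lambda$, and let $e^Q:\F_2(q^\lambda)\to\F_2(q^{\lambda+\beta})$ be the identity on polynomials. Set
\begin{align*}
\Phi(z)&=e^Qz^{P+\beta/2}\exp\Bigl(-\sum_{r>0}(1-q_3^r)h_{-r}z^r\Bigr)\exp\Bigl(-\sum_{r>0}(1-q_3^{-r})s^{-r}h_rz^{-r}\Bigr),\\
\Phi^*(z)&=e^{-Q}z^{-P+\beta/2}\exp\Bigl(\sum_{r>0}(1-q_3^r)s^rh_{-r}z^r\Bigr)\exp\Bigl(\sum_{r>0}(1-q_3^{-r})h_rz^{-r}\Bigr).
\end{align*}
With $c_1=-(s_2-s_2^{-1})(s_3-s_3^{-1})$, the action of $\E_1$ is given by $K=s^P$ and
\begin{equation}\label{ef}
c_1e(u)=\frac{1-t}{1-q}\no{\Phi(qu)\Phi(u)^{-1}},\qquad
-c_1f(u)=\frac{1-t}{1-q}\no{\Phi^*(qu)\Phi^*(u)^{-1}}.
\end{equation}
On $\F_2\otimes\F_2$ the algebra acts through the coproduct. The elements $C,K$ are group-like, and
\begin{equation}\label{copro}
\begin{aligned}
\Delta e(u)&=e(u)\otimes1+\psi^-(u)\otimes e(su),&\qquad \Delta\psi^-(u)&=\psi^-(u)\otimes\psi^-(su),\\
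\Delta f(u)&=f(su)\otimes\psi^+(u)+1\otimes f(u),& \Delta\psi^+(u)&=\psi^+(su)\otimes\psi^+(u).
\end{aligned}
\end{equation}
The Heisenberg relations give
\begin{equation}\label{cont}
\begin{gathered}
\ct{\Phi(z)}{\Phi(w)}=z^\beta\frac{(tw/z)_\infty}{(qw/z)_\infty},\qquad
\ct{\Phi^*(z)}{\Phi^*(w)}=z^\beta\frac{(w/z)_\infty}{(q^\beta w/z)_\infty},\\
\ct{\Phi(z)}{\Phi^*(w)}=\ct{\Phi^*(z)}{\Phi(w)}=g_\beta(z,w):=z^{-\beta}\frac{(q^{(1+\beta)/2}w/z)_\infty}{(q^{(1-\beta)/2}w/z)_\infty},
\end{gathered}
\end{equation}
and hence
\begin{equation}\label{cont-ef}
\begin{aligned}
\ct{\Phi(z)}{e(u)}&=\ct{f(u)}{\Phi^*(z)}=\frac{z-qu}{z-tu},\\
\ct{\Phi^*(sz)}{e(u)}&=\ct{f(u)}{\Phi(sz)}=\frac{z-tu}{z-qu}.
\end{aligned}
\end{equation}

\subsection{Intertwiners}
Put $\sigma=(s_1^{-1}-s_1)^{-1}$, and let $\omega^\pm(x)$ be the expansion in $x^{\pm1}$ of
\[
\omega(x)=\frac{(1-q_2x)(1-q_3x)}{(1-x)(1-x/q)}.
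\]
We call a current $Y(z)$ a {\it left intertwiner} if $KY(z)=s^\beta Y(z)K$ and
\begin{equation}\label{left}
\begin{aligned}
\psi^\pm(u)Y(z)&=\omega^\pm\bigl(C^{-(1\pm1)/2}z/u\bigr)Y(z)\psi^\pm(u),\\
e(u)Y(z)&=\omega^-(z/u)Y(z)e(u)+\sigma\delta(z/u)Y(qz),\\
f(u)Y(z)&=Y(z)f(u)+\sigma\delta\bigl(z/(Cqu)\bigr)Y(z/q)\psi^+(u).
\end{aligned}
\end{equation}
We call it a {\it right intertwiner} if $Y(z)K=s^\beta KY(z)$ and
\begin{equation}\label{right}
\begin{aligned}
Y(z)\psi^\pm(u)&=\omega^\pm\bigl(C^{-(1\mp1)/2}z/u\bigr)\psi^\pm(u)Y(z),\\
Y(z)f(u)&=\omega^+(z/u)f(u)Y(z)+\sigma\delta(z/u)Y(qz),\\
Y(z)e(u)&=e(u)Y(z)+\sigma\delta\bigl(z/(Cqu)\bigr)\psi^-(u)Y(z/q).
\end{aligned}
\end{equation}
It is standard that $\Phi(z)$ is a left and $\Phi^*(z)$ a right intertwiner; see \cite[Section 2.1]{Z}, where the normalization differs. Indeed, reversing the order of the factors multiplies the first line of \eqref{cont-ef} by $\omega(z/u)$ and preserves the second, and the delta terms are the residues at the poles.

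The screening current is $S(x)=\Phi^*(x)\otimes\Phi(x)$.

\begin{lem}\label{lem:S}
On $\F_2\otimes\F_2$, the current $\Phi_+(z)=\Phi(z)\otimes1$ is a left intertwiner, and $\Phi^*_+(z)=1\otimes\Phi^*(z)$ is a right intertwiner. The current $S(x)$ commutes with $K$ and $\psi^\pm(u)$. The commutators $[e(u),S(x)]$ and $[f(u),S(x)]$ have the form $T(x)-T(x/q)$, where $T(x)$ is, respectively,
\[
\sigma\delta\Bigl(\frac x{su}\Bigr)\psi^-(u)\Phi^*(x)\otimes\Phi(qx),\qquad
-\sigma\delta\Bigl(\frac x{su}\Bigr)\Phi^*(qx)\otimes\Phi(x)\psi^+(u).
\]
\end{lem}
\begin{proof}
Substitute \eqref{left} and \eqref{right} into \eqref{copro}. For example, $[\Delta e(u),S(x)]$ equals
\[
[e(u),\Phi^*(x)]\otimes\Phi(x)+\psi^-(u)\Phi^*(x)\otimes\Bigl(e(su)\Phi(x)-\omega^-\Bigl(\frac x{su}\Bigr)\Phi(x)e(su)\Bigr),
\]
and the two summands are $-T(x/q)$ and $T(x)$.
\end{proof}

\subsection{Fused currents}\label{sec:fused}
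Let
\[
k^\pm_0(z)=K^{\pm1}\exp\Bigl(\sum_{r>0}\frac{\kappa_r}{q^{\mp r}-1}h_{\pm r}z^{\mp r}\Bigr),
\]
so that $k_0^\pm(qz)=\psi^\pm(z)k_0^\pm(z)$. The higher currents are defined by
\[
k^-_{r+1}(z)=c_1k^-_r(z)e(q^rz),\qquad k^+_{r+1}(z)=-c_1f(q^rz)k^+_r(z),
\]
where a product means the value of the corresponding rational function.

\begin{lem}\label{lem:k}
Put $\alpha_r=q^{\beta r}(t)_r/(q)_r$. On $\F_2$ we have
\begin{equation}\label{k1}
\begin{aligned}
k^-_r(q^{-r}z)&=s^{-\beta/2}z^{-\beta}\alpha_r\no{\Phi(z)\Phi^*(sq^{-r}z)},\\
k^+_r(q^{-r}z)&=s^{-\beta/2}z^{-\beta}\alpha_r\no{\Phi^*(z)\Phi(sq^{-r}z)}.
\end{aligned}
\end{equation}
On $\F_2\otimes\F_2$ we have
\begin{equation}\label{k2}
\Delta k^-_r(z)=\sum_{a+b=r}k^-_a(q^bz)\otimes k^-_b(sz),\qquad
\Delta k^+_r(z)=\sum_{a+b=r}k^+_b(sz)\otimes k^+_a(q^bz).
\end{equation}
\end{lem}
\begin{proof}
For $r=0$ compare the exponents. We give the induction step for $k^-$. For $k^+$, reverse the order of all factors; the contractions are the same.

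Formula \eqref{k1} says that $k_r^-(z)=s^{-\beta/2}z^{-\beta}\frac{(t)_r}{(q)_r}\no{\Phi(q^rz)\Phi^*(sz)}$. By \eqref{ef} and \eqref{cont-ef}, multiplication by $c_1e(q^rz)$ replaces $\Phi(q^rz)$ with $\Phi(q^{r+1}z)$ and produces the required factor $(1-tq^r)/(1-q^{r+1})$.

Next multiply \eqref{k2} by $c_1\Delta e(u)$ and let $u\to q^rz$. The summand $e(u)\otimes1$ raises $a$ by one. For the summand $\psi^-(u)\otimes e(su)$, the second tensor factor is regular by \eqref{cont-ef}. The first has contraction $\omega(q^bz/u)/\omega(q^rz/u)$, which tends to zero unless $a=0$. The term $a=0$ gives the missing summand $k^-_0(q^{r+1}z)\otimes k^-_{r+1}(sz)$.
\end{proof}

\section{Algebra $\A_{M,N}$}\label{sec:A}

From now on $M=2\mu+1$ is odd and $N$ is even. Let $\cE_1=\E_1(\cq_1,\cq_2,\cq_3)$, where
\[
\cq=\cq_1=q^{-1},\qquad \cq_2=q_2q^{1-M},\qquad \cq_3=q_3q^{M+1}.
\]
Objects attached to $\cE_1$ carry a check. Thus $\cb=M+1-\beta$ and $\cs=sq^{-\mu}$. Section \ref{sec:gl1} applies to $\cE_1$ if the infinite product with base $\cq$ and argument $x$ is read as $1/(qx)_\infty$. In particular, $\ct{\check\Phi(z)}{\check\Phi^*(w)}=g_{\cb}(z,w)$. The symbols $(x)_n$ and $[u]$ always have base $q$.

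A {\it point} is a pair $\bz=(z,\cz)$ with $\cz=q^iz$, and $i\in\Z$ is its {\it label}. A function of $\bz$ is regarded as a function of $z$ with the label fixed. For $\br=(r,\check r)\in\Z_{\ge0}^2$ put $|\br|=r+\check r$ and
\[
\bz_\br=(sq^{-r}z,\ \cs\cq^{-\check r}\cz),\qquad
\bk^\pm_\br(\bz)=k^\pm_r(q^{-r}z)\,\check k^\pm_{\check r}(\cq^{-\check r}\cz).
\]
The point $\bz_\br$ has label $i-\mu+|\br|$.

The algebra $\A_{M,N}$ of \cite[Section 3.1]{FJM} is generated by $\E_1\otimes\cE_1$, with $C=s_1^N\check C$, and by currents $X^\pm_i(z)$, $i\in\Z$. We write $X^\pm(z,q^{\pm i}z)=X_i^\pm(z)$. There are three groups of relations.
\medskip

\noindent(R1)\quad The current $X^+(z,\cz)$ is a left intertwiner for $\E_1$ in the variable $z$, and for $\cE_1$ in the variable $\cz$. The current $X^-(z,\cz)$ is a right intertwiner in the same sense.
\medskip

\noindent(R2)\quad With coefficients expanded in $w/z$ on the left and in $z/w$ on the right,
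\begin{align*}
\gamma_{i,j}(z,w)X^+_i(z)X^+_j(w)&=(-1)^{i-j-1}\gamma_{j,i}(w,z)X^+_j(w)X^+_i(z),\\
\gamma_{i,j}(w,z)X^-_i(z)X^-_j(w)&=(-1)^{i-j-1}\gamma_{j,i}(z,w)X^-_j(w)X^-_i(z).
\end{align*}
To write the coefficients, let $(p,\check p,p')$ be $(q_2,\cq_2,q_3)$ if $M>0$ and $(q_3,\cq_3,q_2)$ if $M<0$. For $d=j-i$,
\begin{align*}
\gamma_{i,j}(z,w)&=\prod_{r=1}^{d-1}(z-q^rw)\prod_{r=0}^{|M|-d-1}(z-pq^{-r}w)&&(d\ge0),\\
\gamma_{j,i}(w,z)&=\varepsilon_d\,\frac{\prod_{r=0}^{|M|+d-1}(w-pq^{-r}z)\prod_{r=0}^{d-|M|-1}(w-p'q^{-r}z)}{\prod_{r=0}^d(w-q^{-r}z)}&&(d>0).
\end{align*}
Here $\varepsilon_d=(-1)^{d+1}\check p^{-d}$ for $d\le|M|$, and $\varepsilon_d=(s\cs)^{-M}q^{d(d-1)/2}$ for $d>|M|$.
\medskip

\noindent(R3)\quad If $\bz,\bw$ have labels $i,j$, then
\[
[X^+(\bz),X^-(\bw)]=\sum_{|\br|=N/2+i-j}\delta\Bigl(\frac{Cw}{q^rz}\Bigr)\bk^+_\br(\bw)
-\sum_{|\br|=N/2+j-i}\delta\Bigl(\frac{Cz}{q^rw}\Bigr)\bk^-_\br(\bz).
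\]

The coefficient of $z^{-k}$ in any generating current has degree $k$. The currents $X^\pm$ have weight $\pm1$, and $\E_1\otimes\cE_1$ has weight $0$. A module graded by degree and weight is {\it admissible} if its components are finite-dimensional and the degree is bounded above in each weight.

\section{Representations}\label{sec:rep}

\subsection{The currents of $\Fb_{2;2}$}\label{sec:F22}
Set
\[
V^+(\bz)=\Phi(z)\check\Phi(\cz),\qquad V^-(\bz)=\N\,\Phi^*(z)\check\Phi^*(\cz),\qquad \N=(s\cs)^{M/2}(t)_M.
\]
When $P+\check P$ is an integer, these currents contain only integer powers of $z$.

\begin{lem}\label{lem:G}
The function $G(\bz,\bx)=\ct{V^\pm(\bz)}{V^\mp(\bx)}=g_\beta(z,x)g_{\cb}(\cz,\cx)$ is rational, and $G(\bz,\bx)=G(\bx,\bz)$. Its poles with $x/z\in\C^\times$ are simple and lie at $\bx=\bz_\br$ or $\bz=\bx_\br$, where $\br\in\Z^2_{\ge0}$. Moreover,
\begin{equation}\label{resV}
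\Res_{\bx=\bz_\br}V^\pm(\bz)V^\mp(\bx)=\bk^\mp_\br(\bz).
\end{equation}
\end{lem}
\begin{proof}
Let $\bz,\bx$ have labels $i,i+d$. The infinite products cancel, leaving
\[
G(\bz,\bx)=\frac{q^{-i\cb}z^{-M-1}}{(s^{-1}x/z)_{\mu+1+d}\,(sq^{d-\mu}x/z)_{\mu+1-d}}.
\]
This gives the poles. For $x/z=q^\tau$ we have
\[
\frac{g_\beta(x,z)}{g_\beta(z,x)}=\frac{[\tau+\frac{1-\beta}2]}{[\tau+\frac{1+\beta}2]}.
\]
Replacing $(\tau,\beta)$ with $(\tau+d,2\mu+2-\beta)$ inverts this ratio, so $G$ is symmetric. Finally,
\[
\Res_{x=sq^{-r}z}g_\beta(z,x)=-\frac{(q^\beta)_\infty}{(q)_\infty}z^{-\beta}\alpha_r,\qquad
g_{\cb}(\cz,\cs\cq^{-\check r}\cz)=\frac{(q)_\infty}{(q^{\beta-M})_\infty}\cz^{-\cb}\check\alpha_{\check r}.
\]
By \eqref{k1}, formula \eqref{resV} holds up to the factor $-\N s^{\beta/2}\cs^{\cb/2}/(q^{\beta-M})_M$. This factor is $1$, because $s^{\beta/2}\cs^{\cb/2}=(s\cs)^{M/2}$ and, by \eqref{rev}, $(q^{\beta-M})_M=-(s\cs)^M(t)_M$.
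\end{proof}

Let $\rho^\pm_{i,j}(z,w)=\ct{V^\pm(z,q^{\pm i}z)}{V^\pm(w,q^{\pm j}w)}$. For $d=j-i\ge0$ put
\[
\Pi_{i,j}(z,w)=q^{i\cb}(z-w)^{\delta_{i,j}}\prod_{r=0}^{M+d-1}(z-q_2^{-1}q^rw)\prod_{r=0}^{M-d-1}(z-q_2q^{-r}w).
\]

\begin{lem}\label{lem:gamma}
We have $\rho^-_{i,j}(z,w)=(s\cs)^Mq^{-(i+j)\cb}\rho^+_{i,j}(w,z)$ for all $i,j$. For $d=j-i\ge0$,
\[
\gamma_{i,j}(z,w)\rho^+_{i,j}(z,w)=\Pi_{i,j}(z,w)=(-1)^{d+1}\gamma_{j,i}(w,z)\rho^+_{j,i}(w,z).
\]
\end{lem}
\begin{proof}
By \eqref{cont},
\[
\rho^+_{i,j}(z,w)=q^{i\cb}z^{M+1}\frac{(tw/z)_{M+j-i}}{(qw/z)_{j-i-1}},\qquad
\rho^-_{i,j}(z,w)=q^{-i\cb}z^{M+1}\frac{(w/z)_{i-j+1}}{(q^\beta w/z)_{i-j-M}}.
\]
The first claim follows from \eqref{rev}. Cancelling linear factors, and using $t/q=q_3$, we get $\gamma_{i,j}\rho^+_{i,j}=\Pi_{i,j}$. This settles $d=0$, since $\Pi_{i,i}$ is antisymmetric. For $d>0$ the same cancellation gives
\begin{align*}
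\gamma_{j,i}(w,z)\rho^+_{j,i}(w,z)
&=\varepsilon_dq^{j\cb}\prod_{r=0}^{M+d-1}(w-q_2q^{-r}z)\prod_{r=0}^{M-d-1}(w-q_2^{-1}q^rz)\\
&=\Pi_{i,j}(z,w)\,\varepsilon_d\,\cq_3^{\,d}\prod_{r=0}^{M+d-1}(-q_2q^{-r})\prod_{r=0}^{M-d-1}(-q_2^{-1}q^r).
\end{align*}
The last two products together equal $(\cq_2/\cq_3)^d$ if $d\le M$, equal $1$ if $d\le-M$, and equal $(-1)^{d+1}(s\cs)^M\cq_3^{-d}q^{-d(d-1)/2}$ if $d>|M|$. In each case the total constant is $(-1)^{d+1}$.
\end{proof}

\subsection{Representation $\Fb_{2,2;2,2}$}
For $a=1,2$ let $v_a=q^{\lambda_a}$ and $\check v_a=\cq^{\check\lambda_a}$, where $\ell_a=\lambda_a+\check\lambda_a\in\Z$. Put $L=\ell_1-\ell_2$ and $\lambda=\lambda_1-\lambda_2$. The space $\Fb_{2,2;2,2}$ is the direct sum over $n_1,n_2\in\Z$ of the sectors
\[
\Fb(n_1,n_2)=\bigl(\F_2(q_3^{-n_1}v_1)\otimes\F_2(q_3^{-n_2}v_2)\bigr)\boxtimes
\bigl(\check\F_2(\cq_3^{-n_1}\check v_1)\otimes\check\F_2(\cq_3^{-n_2}\check v_2)\bigr).
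\]
On it $C=q_2=s_1^{2M-2}\check C$. We give the vacuum vector of $\Fb(n_1,n_2)$ the weight $n_1+n_2$ and the degree
\begin{equation}\label{deg}
-\ell_1n_1-\ell_2n_2-\tfrac{M+1}2(n_1^2+n_2^2).
\end{equation}
The operator $P_{12}=P\otimes1-1\otimes P$ acts by $\lambda+(n_1-n_2)\beta$, and
\begin{equation}\label{parity}
P_{12}+\check P_{12}=L+(n_1-n_2)(M+1).
\end{equation}
The formulas below contain $[P_{12}]^{-1}$, so they presuppose $v_1/v_2\notin q^\Z q_3^\Z$.

For $Y=\Phi,\Phi^*$ the screened intertwiners are
\[
Y_-(z)=\int_\Gamma\frac{dx}{2\pi\sqrt{-1}\,x}\,Y_+(z)S(x)\varphi_\beta(x/z;P_{12}),\qquad
\varphi_\beta(q^\tau;P)=\frac{[\tau+P+\frac{1-\beta}2]}{[\tau+\frac{1+\beta}2]}.
\]
The integrand is single-valued. Its poles are $x=s^{-1}q^nz$ and $x=sq^{-n}z$, $n\ge0$. The simple closed curve $\Gamma$ has the first family on its left and the second on its right. The operators $\check Y_-(z)$ are defined in the same way, with $\varphi_{\cb}(x/z;\check P_{12})$ and the families $\cs^{-1}\cq^nz$, $\cs\cq^{-n}z$. Thus $\Gamma$ runs counterclockwise and $\check\Gamma$ clockwise. Set
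\begin{equation}\label{X}
\begin{aligned}
X^+(\bz)&=\bigl(\Phi_+(z)\check\Phi_+(\cz)-\Phi_-(z)\check\Phi_-(\cz)\bigr)[P_{12}]^{-1},\\
X^-(\bz)&=-\N_2\bigl(\Phi^*_+(z)\check\Phi^*_+(\cz)-\Phi^*_-(z)\check\Phi^*_-(\cz)\bigr)[P_{12}]^{-1},
\end{aligned}
\end{equation}
where $\N_2=(-1)^L[\beta](q)_\infty^3\N^2$.

\begin{thm}[{\cite[Theorem 4.8]{FJM}}]\label{thm:main}
For every odd $M$, the currents \eqref{X} satisfy {\rm(R1)--(R3)} with $N=2M-2$, and make $\Fb_{2,2;2,2}$ a graded representation of $\A_{M,2M-2}$. It is admissible for $M>0$. For $M<0$ the finiteness conditions of admissibility hold once the weight is refined to $(n_1,n_2)$.
\end{thm}

The proof is given in Section \ref{sec:proof}.

\begin{rem}\label{rem:statement}
(i) In \cite{FJM} the constant is written as $\N_2^{-1}=(-1)^LAB\check B^2/[\beta]^2$, where
\[
A=s^{-\beta/2}\frac{(q)_\infty}{(t)_\infty},\qquad B=s^{\beta/2}\frac{(q^\beta)_\infty}{(q)_\infty},\qquad \check B=\cs^{-\cb/2}\frac{(q^{\cb})_\infty}{(q)_\infty}.
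\]
It agrees with ours, since $A\check B=\N^{-1}$ and $B/A=[\beta]/(q)_\infty^3$. The orientation of the contours is not specified there. If both are taken counterclockwise, the proof below applies with $\N_2$ replaced by $-\N_2$.

(ii) The statement in \cite{FJM} does not distinguish the signs of $M$. Weights in $\Z^2$ are allowed by \cite[Remark 2.2]{FJM}, and they suffice to define the fused currents in (R3). In general the refinement cannot be avoided. The unscreened terms of \eqref{X} have non-zero matrix elements between vacua. So for each $k>0$ some product of $2k$ modes of $X^\pm$, of weight $0$ and degree $-kL-(M+1)k^2$, sends the vacuum of $\Fb(0,0)$ to a vector with a non-zero component in $\Fb(k,-k)$. For $M\le-3$ these degrees are unbounded above.
\end{rem}

\subsection{Expansion of the currents}
Put
\[
U^+(\bz)=V^+(\bz)\otimes1,\qquad U^-(\bz)=1\otimes V^-(\bz),\qquad
\Sigma(\bx)=V^-(\bx)\otimes V^+(\bx)=\N S(x)\check S(\cx).
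\]
By Lemma \ref{lem:G}, for both signs we have an equality of rational functions
\begin{equation}\label{key}
\ct{U^\pm(\bz)}{\Sigma(\bx)}=\ct{\Sigma(\bx)}{U^\pm(\bz)}=G(\bz,\bx).
\end{equation}
For a function $Y(\bx)$ which is rational for each label, we sum the residues over all labels and over an entire $q$-orbit:
\[
\Res_{[z]}Y(\bx)=\sum_{m\in\Z}\ \sum_{a\in sq^\Z z}\ \Res_{x=a}Y(x,q^mx).
\]
Define
\[
\partial U^\pm(\bz)=\Res_{[z]}U^\pm(\bz)\Sigma(\bx),\qquad \hat X^\pm(\bz)=U^\pm(\bz)+\partial U^\pm(\bz).
\]
The poles that contribute are $\bx=\bz_\br$, because $q_2\notin q^\Z$. By \eqref{resV},
\begin{equation}\label{series}
\partial U^+(\bz)=\sum_\br\bk^-_\br(\bz)\otimes V^+(\bz_\br),\qquad
\partial U^-(\bz)=\sum_\br V^-(\bz_\br)\otimes\bk^+_\br(\bz).
\end{equation}

To give these sums a meaning, fix $\ell_1,\ell_2,\lambda_2$ and let $y=q^\lambda=v_1/v_2$ vary. Only the zero modes depend on $y$. The matrix elements of $e,f,\check e,\check f$, $U^\pm$ and $K\check K$ are Laurent polynomials in $y$. By \eqref{parity}, $\Sigma(x,q^mx)$ is $y^m$ times an operator independent of $y$. Hence the modes of $\hat X^\pm$ have matrix elements in $\C((y))$, and each power of $y$ receives finitely many terms of \eqref{series}.

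\begin{prop}\label{prop:expand}
There is an invertible operator $D$, scalar on each sector, such that every matrix element of $\hat X^\pm(\bz)$ converges for small $|y|$ to the corresponding matrix element of $D^{-1}X^\pm(\bz)D$.
\end{prop}
\begin{proof}
A matrix element of the integrand of $Y_-(z)$ is a finite linear combination of the functions
\[
I(x)=x^{k+\beta-P_{12}}g_\beta(z,x)\varphi_\beta(x/z;P_{12}),\qquad k\in\Z.
\]
Since $\varphi_\beta$ is $q$-periodic, $I(x/q)/I(x)$ is rational, and it tends to a constant multiple of $y$ as $x\to\infty$. For small $|y|$ we may therefore push $\Gamma$ to infinity through circles $|x|=R|q|^{-n}$. Likewise $\check I(qx)/\check I(x)$ tends to a constant multiple of $y$ as $x\to0$, and we may shrink $\check\Gamma$ to $0$. Each integral becomes minus the convergent sum of the residues on the right of its contour. These poles are the components of the points $\bz_\br$.

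At $x=sq^{-r}z$ the pole comes from $g_\beta$, and $\varphi_\beta=[P_{12}]/[\beta]$. At $\cx=\cs\cq^{-\check r}\cz$ the pole comes from $\varphi_{\cb}$. By \eqref{parity}, the residue of $\varphi_{\cb}$ there is
\[
-[\check P_{12}-\cb]/(q)_\infty^3=(-1)^L[P_{12}-\beta]/(q)^3_\infty.
\]
With $c=-\N/\N_2$, the operators $\Phi_-\check\Phi_-$ and $\N\Phi^*_-\check\Phi^*_-$ are thus equal to $-c\,\partial U^\pm[P_{12}][P_{12}-\beta]$. Consequently
\[
X^+=U^+[P_{12}]^{-1}+c\,\partial U^+[P_{12}-\beta],\qquad
X^-=c^{-1}U^-[P_{12}]^{-1}+\partial U^-[P_{12}-\beta].
\]
The operators $U^+,\partial U^+,U^-,\partial U^-$ shift $(n_1,n_2)$ by $(1,0)$, $(0,1)$, $(0,-1)$, $(-1,0)$. So we can take $D=c^{n_2}D_{n_1-n_2}$ on $\Fb(n_1,n_2)$, where $D_0=1$ and $D_{n+1}=D_n/[\lambda+n\beta]$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Properties of the expanded currents}
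In this subsection we work order by order in $y$.

\begin{lem}\label{lem:R1}
The currents $\hat X^\pm$ satisfy {\rm(R1)}.
\end{lem}
\begin{proof}
By Lemma \ref{lem:S}, $U^\pm$ satisfy (R1). Multiply the relations \eqref{left} for $U^+(\bz)$ by $\Sigma(\bx)$ on the left. By the same lemma, $\Sigma(\bx)U^+(\bz)$ satisfies these relations up to error terms
\[
Y(x,\cx)-Y(x/q,\cx),\qquad\text{where}\quad Y(\bx)=\N\,T(x)\check S(\cx)U^+(\bz).
\]
Each coefficient of $Y$ with respect to $u$ is a Laurent polynomial times $G(\bx,\bz)$ or $G((qx,\cx),\bz)$. If $\bx$ has label $m$, it is of order $y^{m+\mathrm{const}}$, and for $m\ll0$ it has no poles on $sq^\Z z$. So $\Res_{[z]}Y$ is defined.

Shifting $x$ or $\cx$ by a power of $q$ only permutes the terms of $\Res_{[z]}$, and shifting $z$ does not change the orbit. Hence $\Res_{[z]}$ kills the error terms. In view of \eqref{key}, it turns the remaining terms into the relations \eqref{left} for $\partial U^+$. The relation with $K$ holds since $K$ commutes with $\Sigma$.

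For $\cE_1$ the error terms are differences in $\cx$, and the same argument applies. For $\partial U^-$, multiply \eqref{right} by $\Sigma(\bx)$ on the right.
\end{proof}

The next lemma will dispose of the terms with two screening currents. For $a,b\ge0$ and $d\in\Z$ put
\begin{gather*}
\phi_a(\xi)=\frac{(t)_a(t\xi)_a}{(q)_a(q\xi)_a},\qquad
\eta_d(\xi)=q^{-\beta d}(1-q^d\xi)\frac{(q\xi/t)_d}{(t\xi)_d},\\
H_{a,b}(\xi)=\frac{\phi_a(\xi)\,\phi_b(1/\xi)\,\eta_{a-b}(\xi)}{1-\xi}.
\end{gather*}
From \eqref{rev} we get
\begin{equation}\label{sym}
\eta_{-d}(1/\xi)=-\xi^{-1}\eta_d(\xi),\qquad H_{a,b}(\xi)=H_{b,a}(1/\xi).
\end{equation}

\begin{lem}\label{lem:NS}
Let $F(x_1,x_2)$ be a symmetric Laurent polynomial with coefficients in $\C[z^{\pm1},w^{\pm1}]$. Then, for each $n\ge0$, the sum
\[
\sum_{a+b=n}H_{a,b}(w/z)\,F(q^{-a}z,q^{-b}w)
\]
is a Laurent polynomial in $z,w$.
\end{lem}
\begin{proof}
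For $a\ge b$ the denominator $(t\xi)_{a-b}$ divides $(t\xi)_a$. Together with \eqref{sym}, this shows that all poles of $H_{a,b}$ in $\C^\times$ are simple and lie in $q^\Z$. By symmetry it is enough to consider $\xi=w/z=q^{-k}$ with $k\ge0$.

Only the terms with $a=k+l$, $l\ge0$, can be singular there, and they share the singular factor $\phi_k(\xi)/(1-\xi)$. At $\xi=q^{-k}$ we have
\[
\frac{\phi_{k+l}(\xi)}{\phi_k(\xi)}=\phi_l(q^k),\qquad
\eta_{k+l-b}(\xi)=q^{-\beta k}\frac{(q^{1-k}/t)_k}{(tq^{-k})_k}\,\eta_{l-b}(1).
\]
The residue is therefore a multiple of
\[
\sum_{l+b=n-k}\phi_l(q^k)\,\phi_b(q^k)\,\eta_{l-b}(1)\,F(q^{-l}w,q^{-b}w).
\]
By \eqref{sym} the summand is antisymmetric in $l,b$, so the sum vanishes.
\end{proof}

\begin{prop}\label{prop:W}
Let $\epsilon,\epsilon'\in\{+,-\}$, and let $\bz,\bw$ have labels $i,j$. Then
\[
\hat X^\epsilon(\bz)\hat X^{\epsilon'}(\bw)=\ct{U^\epsilon(\bz)}{U^{\epsilon'}(\bw)}\,W^{\epsilon\epsilon'}(\bz,\bw),
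\]
where in each order in $y$ the factor $W^{\epsilon\epsilon'}$ is a rational function expanded in $w/z$. It has the following properties.
\begin{enumerate}
\item[(i)] $W^{\epsilon\epsilon'}(\bz,\bw)=W^{\epsilon'\epsilon}(\bw,\bz)$ as rational functions.
\item[(ii)] Its poles with $w/z\in\C^\times$ are simple and lie among
\[
w=q_2q^{-r}z\quad(0\le r\le M-1+j-i),\qquad z=q_2q^{-r}w\quad(0\le r\le M-1+i-j).
\]
\item[(iii)] If $|\br|=M-1+j-i$, then $\displaystyle\Res_{w=q_2q^{-r}z}W^{\pm\mp}(\bz,\bw)=\Delta\bk^\mp_\br(\bz)$.
\end{enumerate}
\end{prop}
\begin{proof}
Write $U=U^\epsilon(\bz)$ and $U'=U^{\epsilon'}(\bw)$. Split $W^{\epsilon\epsilon'}=W_0+W_1+W_2$ according to the number of screening currents. The term $W_0=\no{UU'}$ is a Laurent polynomial and satisfies (i).
\smallskip

{\it Two screening currents.} We show that the same is true of $W_2=\partial U\,\partial U'/\ct U{U'}$. By \eqref{k1} and \eqref{series}, $\partial U$ is a constant times the product of
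\[
z^{-\beta}\sum_{a\ge0}\alpha_a\no{Y_+(z)S(sq^{-a}z)}
\]
and its checked version. Here $Y=\Phi$ if $\epsilon=+$ and $Y=\Phi^*$ if $\epsilon=-$. The same holds for $\partial U'$, with $Y'$ in place of $Y$. So $W_2$ is a product of an unchecked and a checked factor.

Put $x_1=sq^{-a}z$, $x_2=sq^{-b}w$ and $\xi=w/z$. For all $\epsilon,\epsilon'$, the contractions in the unchecked factor are
\begin{gather*}
g_\beta(z,x_2)=z^{-\beta}\frac{(q\xi/t)_\infty}{(\xi)_\infty}\,q^{\beta b}\frac{(t/\xi)_b}{(q/\xi)_b},\qquad
g_\beta(x_1,w)=x_1^{-\beta}\frac{(q\xi)_\infty}{(t\xi)_\infty}\,\frac{(t\xi)_a}{(q\xi)_a},\\
\ct{S(x_1)}{S(x_2)}=x_1^{2\beta}\frac{(t\xi)_\infty}{(q\xi/t)_\infty}\,q^{\beta(a-b)}\eta_{a-b}(\xi).
\end{gather*}
The infinite products cancel up to $1/(1-\xi)$, and the unchecked factor equals
\[
s^\beta(zw)^{-\beta}\sum_{n\ge0}q^{\beta n}\sum_{a+b=n}H_{a,b}(\xi)\no{Y_+(z)Y'_+(w)S(x_1)S(x_2)}.
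\]
It has the symmetry (i) by \eqref{sym}. A matrix element of the normal ordered product is symmetric in $x_1,x_2$. Its zero mode part involves them only through $x_1x_2=s^2q^{-n}zw$. By Lemma \ref{lem:NS}, each inner sum is a Laurent polynomial times fixed powers of $z$ and $w$.

The checked factor is treated identically, since Lemma \ref{lem:NS} involves only finite products. In the product of the two factors the powers of $z,w$ are integers, and each order in $y$ involves finitely many pairs $(n,\check n)$. This proves the claim about $W_2$.
\smallskip

{\it One screening current.} By \eqref{key}, the terms $\partial U\cdot U'$ and $U\cdot\partial U'$ are sums of residues of the same function:
\[
W_1=\Bigl(\Res_{[z]}+\Res_{[w]}\Bigr)\,G(\bz,\bx)\,G(\bw,\bx)\no{UU'\Sigma(\bx)}.
\]
This proves (i). Fixing the order in $y$ fixes the label of $\bx$, so the sum is finite and $W_1$ is rational. By Lemma \ref{lem:G} it can have poles only at $w/z\in q^\Z$ or $w/z\in q_2^{\pm1}q^\Z$.

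Near a point with $w/z\in q^\Z$, the sum is an integral over a fixed contour. This contour encloses the poles on $sq^\Z z\cup sq^\Z w$ and leaves out those on $s^{-1}q^\Z z\cup s^{-1}q^\Z w$. Hence $W_1$ is regular there.

A pole with $w/z\in q_2q^\Z$ can only come from a residue at $\bx=\bz_\ba$, through the simple pole of $G(\bz_\ba,\bw)$ at $\bw=(\bz_\ba)_\bb$. With $\br=\ba+\bb$, this equation means $w=q_2q^{-r}z$ and $|\br|=M-1+j-i$. Together with (i), this gives (ii).

Finally let $\epsilon'=-\epsilon$, so that $\ct U{U'}=1$. By \eqref{series} and \eqref{resV}, the residue of $\partial U\cdot U'$ at this pole is
\[
\sum_{\ba+\bb=\br}\bk^-_\ba(\bz)\otimes\bk^-_\bb(\bz_\ba)\quad(\epsilon=+),\qquad
\sum_{\ba+\bb=\br}\bk^+_\bb(\bz_\ba)\otimes\bk^+_\ba(\bz)\quad(\epsilon=-).
\]
By \eqref{k2} these sums are $\Delta\bk^-_\br(\bz)$ and $\Delta\bk^+_\br(\bz)$.
\end{proof}

\subsection{End of the proof}
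We first check the relations for $\hat X^\pm$. Lemma \ref{lem:R1} gives (R1).

In (R2) we may assume $i\le j$. By Lemma \ref{lem:gamma} and Proposition \ref{prop:W}(i), the two sides of the $X^+X^+$ relation are the two expansions of $\Pi_{i,j}(z,w)W^{++}(\bz,\bw)$. The polynomial $\Pi_{i,j}$ vanishes at every pole listed in (ii). So this product is a Laurent polynomial, and its two expansions agree. In the $X^-X^-$ relation the labels are $-i,-j$, and the same argument applies with $\Pi_{i,j}(w,z)$.

The commutator $[\hat X^+(\bz),\hat X^-(\bw)]$ is the difference between the expansions of $W^{+-}(\bz,\bw)=W^{-+}(\bw,\bz)$ in $w/z$ and in $z/w$. A simple pole contributes a delta function times its residue in $z$, which is minus its residue in $w$. By (ii) and (iii), the commutator equals
\[
\sum_{|\br|=M-1+i-j}\delta\Bigl(\frac{q_2w}{q^rz}\Bigr)\Delta\bk^+_\br(\bw)
-\sum_{|\br|=M-1+j-i}\delta\Bigl(\frac{q_2z}{q^rw}\Bigr)\Delta\bk^-_\br(\bz).
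\]
This is (R3) with $N=2M-2$ and $C=q_2$.

The zero modes of $V^\pm$ in the $a$-th tensor factor carry the power $\pm(\ell_a+(M+1)n_a)+\frac{M+1}2$ of $z$. This is minus the change of \eqref{deg}. Hence $U^\pm$ and all terms of \eqref{series} respect the degree and the weight.

It remains to pass to $X^\pm$. On each sector the degree is bounded above and the graded components are finite-dimensional. So a matrix element of a Fourier coefficient of any relation involves only finitely many matrix elements of the currents. Since $D$ commutes with $\E_1\otimes\cE_1$, Proposition \ref{prop:expand} shows that this scalar identity holds for $X^\pm$ when $|y|$ is small. The contours do not depend on $\lambda$, so both of its sides are meromorphic in $\lambda\in\C$, with poles coming only from $[P_{12}]^{-1}$. The identity therefore holds for all allowed $\lambda$. Compatibility with the grading extends in the same way.

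Thus $\Fb_{2,2;2,2}$ is a graded representation, and the finiteness conditions hold on each sector. If $M>0$, the degree \eqref{deg} tends to $-\infty$ in both directions along each line $n_1+n_2=\mathrm{const}$, so they hold in each weight. \qed

\end{document}
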